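\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\G}{{\mathcal{G}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\X}{{\mathcal{X}}}
\renewcommand{\phi}{\varphi}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\KS}{\K(\G,\Sigma,\mu)}
\newcommand{\cps}{\rtimes_{\alpha}\Sigma}

\begin{document}

\title[Stable isomorphism without duality]{Crossed products of operator algebras: a stable isomorphism without duality}
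\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(\G,\Sigma)$ be an ordered abelian group acting on an operator algebra $\A$. Using Takai duality and the theory of CSL algebras, Katsoulis and Ramsey proved that
\[
\A\cps \sim_s \big(\A\otimes\KS\big)\rtimes_{\alpha\otimes\Ad\rho}\G ,
\]
where $\KS$ consists of the compact operators on $L^2(\G)$ that are triangular for the order. We give a short proof that uses neither tool. In their regular representations, the crossed product on the right and $(\A\cps)\otimes\K(L^2(\G))$ are unitarily equivalent through the substitution $(x,p)\mapsto(px^{-1},p)$ on $\G\times\G$. The same argument applies to reduced crossed products by non-abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

There are two ways of building a non-selfadjoint algebra from a group action. In a semicrossed product one keeps only a positive cone of the group, a construction that goes back to Arveson \cite{Arv1} and Peters \cite{Pet}. In the crossed products of Katsoulis and Ramsey \cite{KR1} one keeps the whole group and lets the coefficients be non-selfadjoint. The main result of \cite{KR2} says that, stably, the first construction is a case of the second: for an ordered abelian group $(\G,\Sigma)$ and a dynamical system $(\A,\G,\alpha)$,
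\begin{equation}\label{KRiso}
\A\cps \sim_s \big(\A\otimes\KS\big)\rtimes_{\alpha\otimes\Ad\rho}\G .
\end{equation}
This is \cite[Theorem 2.11]{KR2}. It was used there to show that semisimplicity is not preserved under crossed products by $\mathbb R$, and later by Kakariadis, Katsoulis and Li \cite{KKL} to classify a family of crossed products.

The proof in \cite{KR2}, which is the only one we have found in the literature, has four stages. First, $\KS$ is described in terms of integral operators. This rests on Arveson's work on ordered group lattices \cite{Arv2}, on Laurie's theorem that these lattices are completely distributive \cite{Laurie}, and on the density of rank-one operators in the associated CSL algebras. Next comes a Stone--von Neumann theorem for cones. Then the cone is followed through the three isomorphisms that make up Takai duality. Finally, the non-selfadjoint Takai duality of \cite[Theorem 4.4]{KR1} is applied to the dual system, so that both sides of \eqref{KRiso} are compared with a triple crossed product.

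In Section~\ref{Section stable} we replace the first stage by a smoothing argument (Lemma~\ref{kernels}) and the other three by one change of variables (Theorem~\ref{main}). No dual group or iterated crossed product occurs, and the isomorphism is given by a formula. Beyond the definitions, the only result we need about crossed products is that the regular representation of a $\ca$-crossed product by an amenable group is faithful. In Section~\ref{Section nonabelian} we record that the argument extends \eqref{KRiso} to non-abelian groups. The results of \cite{KR2} on invariant ideals and on the Radical are not treated here.

The ingredients are classical. For $\ca$-algebras, with all the compact operators in place of $\KS$, the isomorphism is the familiar consequence of the exterior equivalence of $\alpha\otimes\Ad\rho$ and $\alpha\otimes\id$; see \cite[Chapter 2]{Will}. Unitaries induced by substitutions on $\G\times\G$ are a standard device in duality theory \cite{Takai, IT}. The observation made here is that one such substitution moves the triangularity from the compact operators to the group variable, so that the non-selfadjoint algebras can be compared directly.

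\section{The stable isomorphism}\label{Section stable}

We work in the setting of \cite{KR2}. Thus $\G$ is a second countable locally compact abelian group with Haar measure $\mu$, and $\Sigma\subseteq\G$ is a subsemigroup which is the closure of its interior and satisfies $\Sigma\cap\Sigma^{-1}=\{1\}$. Such a pair is an \textit{ordered abelian group}. A Borel set $D\subseteq\G$ is \textit{increasing} if $\Sigma D\subseteq D$, and $\KS$ is the algebra of compact operators on $L^2(\G)$ that leave $L^2(D)$ invariant for every increasing $D$. The graph of the order is
\[
\Omega\equiv\{(p,q)\in\G^2\mid pq^{-1}\in\Sigma\}.
\]
Operator algebras are norm closed and tensor products are spatial. We write $\A\sim_s\B$ if $\A\otimes\K(\ell^2)$ and $\B\otimes\K(\ell^2)$ are completely isometrically isomorphic.

For a closed set $Z\subseteq\G^n$ and a Banach space $\X$, let $C_c(Z,\X)$ be the space of continuous, compactly supported functions $\G^n\to\X$ that vanish off $Z$. We omit $\X$ when it is $\bbC$.

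\begin{remark}\label{tensors}
The functions $\phi(\cdot)b$, with $\phi\in C_c(Z)$ and $b\in\X$, span a subspace of $C_c(Z,\X)$ which is dense in the $L^1$ and $L^2$ norms. Indeed, given $k\in C_c(Z,\X)$ and $\varepsilon>0$, cover the compact set $\{\|k\|\geq\varepsilon\}$ by finitely many open subsets $V_i$ of $\{k\neq0\}$ on which $k$ varies by less than $\varepsilon$. Pick $z_i\in V_i$ and a partition of unity $\{\phi_i\}$ for that compact set, subordinate to $\{V_i\}$. Then $\sum_i\phi_i(\cdot)k(z_i)$ is uniformly within $\varepsilon$ of $k$ and vanishes wherever $k$ does.
\end{remark}

If $\B\subseteq B(\H)$ is an operator algebra and $k\in C_c(\G^2,\B)$, then $T_k$ denotes the operator on $L^2(\G,\H)=\H\otimes L^2(\G)$ with kernel $k$:
\[
(T_k\xi)(p)=\int k(p,q)\xi(q)\,dq,\qquad \|T_k\|\leq\|k\|_2 .
\]
The scalar case of our first lemma is \cite[Lemma 2.5]{KR2}. Completely distributive CSL algebras are known to have good approximate units \cite{DP}. In the present case one can be written down at once, and nothing more is needed.

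\begin{lemma}\label{kernels}
For any operator algebra $\B$, the operators $T_k$ with $k\in C_c(\Omega,\B)$ form a dense subspace of $\B\otimes\KS$.
\end{lemma}

\begin{proof}
Since $T_{\phi(\cdot)b}=b\otimes T_\phi$, Remark~\ref{tensors} allows us to assume $\B=\bbC$. Let $k\in C_c(\Omega)$. If $D$ is increasing, then $k(p,q)=0$ for $q\in D$ and $p\notin D$. Hence the compact operator $T_k$ belongs to $\KS$.

Every neighborhood of $1$ meets the interior of $\Sigma$, so there are nonnegative $f_n\in C_c(\Sigma)$ of integral one whose supports shrink to $1$. Choose $g_n\in C_c(\G)$ with $0\leq g_n\leq1$, eventually equal to $1$ on each compact set, and put
\[
k_n(p,q)=g_n(p)f_n(pq^{-1})g_n(q).
\]
Then $k_n\in C_c(\Omega)$, and $T_{k_n}$ is convolution by $f_n$, preceded and followed by multiplication by $g_n$. Thus the $T_{k_n}$ are contractions which, together with their adjoints, converge strongly to $I$.

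Now let $T\in\KS$. Since $T$ is compact, $T_{k_n}TT_{k_n}\to T$ in norm. The operator $T_{k_n}TT_{k_n}$ has kernel
\[
l_n(p,q)=\int k_n(p,z)\,\big(Tk_n(\cdot,q)\big)(z)\,dz .
\]
The maps $p\mapsto k_n(p,\cdot)$ and $q\mapsto k_n(\cdot,q)$ into $L^2(\G)$ are continuous and compactly supported, so $l_n\in C_c(\G^2)$. The function $k_n(\cdot,q)$ lies in $L^2(\Sigma q)$ and $\Sigma q$ is increasing, so $Tk_n(\cdot,q)$ lies there too. Therefore, if $l_n(p,q)\neq0$, there is a $z\in\Sigma q$ with $k_n(p,z)\neq0$, and then $p\in\Sigma z\subseteq\Sigma q$. Hence $l_n\in C_c(\Omega)$.
\end{proof}

A \textit{dynamical system} $(\B,\G,\beta)$ is a point-norm continuous action of $\G$ on an operator algebra $\B$ by completely isometric automorphisms. The action extends to $\cenv(\B)$. The crossed product $\B\rtimes_\beta\G$ and the semicrossed product $\B\rtimes_\beta\Sigma$ are the closures in $\cenv(\B)\rtimes_\beta\G$ of the convolution algebras $C_c(\G,\B)$ and $C_c(\Sigma,\B)$ respectively.

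Given a completely isometric representation $\B\subseteq B(\H)$, the associated \textit{regular representation} of $C_c(\G,\B)$ on $L^2(\G,\H)$ is the homomorphism
\begin{equation}\label{regular}
\big(\Lambda_\beta(f)\xi\big)(x)=\int\beta_x^{-1}\big(f(xy^{-1})\big)\xi(y)\,dy,\qquad \|\Lambda_\beta(f)\|\leq\|f\|_1 .
\end{equation}
Any such representation may be used to compute the crossed product. This is known (compare \cite[Theorem 3.14 and Corollary 3.16]{KR1}). We include a proof, by the compression argument that is standard for discrete groups \cite[Section 4.1]{BO}.

\begin{lemma}\label{any rep}
The map $\Lambda_\beta$ extends to a complete isometry on $\B\rtimes_\beta\G$.
\end{lemma}

\begin{proof}
If $\B\subseteq B(\H)$ is the restriction of a faithful nondegenerate representation of $\cenv(\B)$, then $\Lambda_\beta$ is the restriction of the corresponding regular representation of $\cenv(\B)\rtimes_\beta\G$. The latter is faithful because $\G$ is amenable \cite[Theorem 7.13]{Will}. It remains to see that the choice of representation is immaterial. For orthonormal $e_1,\dots,e_n\in C_c(\G)$, the compression of $\Lambda_\beta(f)$ to $\H\otimes\operatorname{span}\{e_i\}$ is the matrix
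\[
\Big[\iint\overline{e_i(x)}\,\beta_x^{-1}\big(f(xy^{-1})\big)\,e_j(y)\,dx\,dy\Big]_{i,j}\in M_n(\B).
\]
The supremum of the norms of these matrices is $\|\Lambda_\beta(f)\|$, and it does not depend on the representation. For the matrix norms, replace $\B$ by $M_m(\B)$.
\end{proof}

From now on crossed and semicrossed products are identified with their images under \eqref{regular}. Let $\rho$ be the right regular representation, $(\rho_t\xi)(p)=\xi(pt)$. We can now prove the theorem of Katsoulis and Ramsey.

\begin{theorem}\label{main}
Let $(\G,\Sigma)$ be an ordered abelian group and let $(\A,\G,\alpha)$ be a dynamical system with $\A\subseteq B(\H)$. The unitary
\[
(U\xi)(x,p)=\xi(px^{-1},p)
\]
on $L^2(\G^2,\H)$ satisfies
\[
U\Big((\A\cps)\otimes\K\big(L^2(\G)\big)\Big)U^*=\big(\A\otimes\KS\big)\rtimes_{\alpha\otimes\Ad\rho}\G .
\]
In particular these two algebras are completely isometrically isomorphic, and the stable isomorphism \eqref{KRiso} holds.
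\end{theorem}

\begin{proof}
Put $\B=\A\otimes\KS$ and $\beta=\alpha\otimes\Ad\rho$. Both $\B$ and $\A\cps$ act on $L^2(\G,\H)$, so both algebras in the statement act on $L^2(\G,L^2(\G,\H))=L^2(\G^2,\H)$, where the outer variable is written first. We describe a dense subspace of each by kernels. These kernels are continuous and are only applied to vectors in $C_c(\G^2,\H)$, so all integrands are continuous with compact support.

We begin with $\B\rtimes_\beta\G$. For $k\in C_c(\Omega,\A)$, the operator $\beta_t(T_k)$ has kernel $\alpha_t(k(pt,qt))$, as one sees on elementary tensors. For $F\in C_c(\G\times\Omega,\A)$, the function $s\mapsto T_{F(s,\cdot,\cdot)}$ lies in $C_c(\G,\B)$ by Lemma~\ref{kernels}. Let $X_F$ be its image under $\Lambda_\beta$. By \eqref{regular}, $X_F$ has kernel
\begin{equation}\label{XF}
(x,p;\,y,q)\longmapsto\alpha_x^{-1}\big(F(xy^{-1},\,px^{-1},\,qx^{-1})\big).
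\end{equation}
Taking $F(s,p,q)=\phi(s)k(p,q)$, we see from Remark~\ref{tensors} and Lemma~\ref{kernels} that the $X_F$ form a dense subspace of $\B\rtimes_\beta\G$.

Next, for $E\in C_c(\Sigma\times\G^2,\A)$, the function $(u,v)\mapsto\Lambda_\alpha(E(\cdot,u,v))$ lies in $C_c(\G^2,\A\cps)$. Let $Y_E$ be the integral operator it defines. By Remark~\ref{tensors}, $Y_E$ belongs to $(\A\cps)\otimes\K(L^2(\G))$. The $Y_E$ form a dense subspace of this algebra, since they include all $\Lambda_\alpha(f)\otimes T_\phi$ with $f\in C_c(\Sigma,\A)$ and $\phi\in C_c(\G^2)$. By \eqref{regular}, $Y_E$ has kernel
\[
(u,p;\,v,q)\longmapsto\alpha_p^{-1}\big(E(pq^{-1},u,v)\big).
\]
Substituting $u=px^{-1}$ and $v=qy^{-1}$, we find that $UY_EU^*$ has kernel
\begin{equation}\label{YE}
(x,p;\,y,q)\longmapsto\alpha_p^{-1}\big(E(pq^{-1},\,px^{-1},\,qy^{-1})\big).
\end{equation}

Finally, $(s,p,q)\mapsto(pq^{-1},p,qs)$ is a homeomorphism of $\G^3$ which carries $\G\times\Omega$ onto $\Sigma\times\G^2$. Hence the formula
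\begin{equation}\label{FE}
F(s,p,q)=\alpha_p^{-1}\big(E(pq^{-1},\,p,\,qs)\big)
\end{equation}
defines a bijection $E\mapsto F$ from $C_c(\Sigma\times\G^2,\A)$ onto $C_c(\G\times\Omega,\A)$. Inserting \eqref{FE} in \eqref{XF} gives
\[
\alpha_x^{-1}\alpha_{px^{-1}}^{-1}\big(E(px^{-1}\cdot xq^{-1},\ px^{-1},\ qx^{-1}\cdot xy^{-1})\big),
\]
which is \eqref{YE}. Thus $UY_EU^*=X_F$, and the two algebras correspond by density. Since $L^2(\G)$ is separable, tensoring with $\K(\ell^2)$ gives \eqref{KRiso}.
\end{proof}

The proof in \cite{KR2} ends with the same isomorphism, with $L^2(\hat\G)$ in place of $L^2(\G)$. The two forms are equivalent by Plancherel's theorem.

\begin{example}
Let $(\G,\Sigma)=(\bbZ,\bbZ^+)$. Write $e_{p,q}$ for the matrix units on $\ell^2(\bbZ)$ and $b\,\delta_s$ for the function equal to $b$ at $s$ and zero elsewhere. Then \eqref{FE} says that the isomorphism is
\[
(a\otimes e_{p,q})\,\delta_s\longmapsto\big(\alpha_p(a)\,\delta_{p-q}\big)\otimes e_{p,\,q+s},\qquad p\geq q,\ s\in\bbZ .
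\]
The constraint $p\geq q$ on the matrix unit has become a constraint on the group variable, and the free parameter $s$ fills out the whole matrix.
\end{example}

\section{Non-abelian groups}\label{Section nonabelian}

No two group elements were interchanged in Section~\ref{Section stable}. Commutativity entered only through amenability and unimodularity, and both can be dispensed with.

Let $\G$ be any second countable locally compact group, with left Haar measure $\mu$ and modular function $\Delta$, and put $(\rho_t\xi)(p)=\Delta(t)^{1/2}\xi(pt)$. Let $\Sigma$ be a closed subsemigroup such that $1$ lies in the closure of the interior of $\Sigma$. Define $\KS$ as before. Define $\B\rtimes^r_\beta\G$ and $\B\rtimes^r_\beta\Sigma$ as the closures of $C_c(\G,\B)$ and $C_c(\Sigma,\B)$ in the reduced crossed product of $\cenv(\B)$.

\begin{theorem}
For $\G$ and $\Sigma$ as above and any dynamical system $(\A,\G,\alpha)$, there is a completely isometric isomorphism
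\[
(\A\rtimes^r_\alpha\Sigma)\otimes\K\big(L^2(\G)\big)\simeq\big(\A\otimes\KS\big)\rtimes^r_{\alpha\otimes\Ad\rho}\G .
\]
\end{theorem}

\begin{proof}
The integrand in \eqref{regular} acquires the factor $\Delta(y)^{-1}$. Lemma~\ref{any rep} holds for the reduced crossed product by the same compression argument, with no appeal to amenability. The proof of Lemma~\ref{kernels} is unchanged once $k_n(p,q)$ is multiplied by $\Delta(q)^{-1}$.

In the proof of Theorem~\ref{main}, use the unitary
\[
(U\xi)(x,p)=\Delta(x)^{-1/2}\xi(px^{-1},p).
\]
The kernel of $\beta_t(T_k)$ is now $\Delta(t)\alpha_t(k(pt,qt))$. Hence \eqref{XF} acquires the factor $\Delta(xy)^{-1}$, while \eqref{YE} acquires the factor $\Delta(xy)^{-1/2}\Delta(q)^{-1}$. Multiply the right side of \eqref{FE} by $\Delta(s)^{-1/2}\Delta(q)^{-1}$. The map $E\mapsto F$ is still a bijection, and
\[
\Delta(xy)^{-1}\,\Delta(xy^{-1})^{-1/2}\,\Delta(qx^{-1})^{-1}=\Delta(xy)^{-1/2}\,\Delta(q)^{-1}.
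\]
So again $UY_EU^*=X_F$, and the conclusion follows by density.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arv1} W. Arveson, \textit{Operator algebras and measure preserving automorphisms}, Acta Math. \textbf{118} (1967), 95--109.

\bibitem{Arv2} W. Arveson, \textit{Perturbation theory for groups and lattices}, J. Funct. Anal. \textbf{53} (1983), 22--73.

\bibitem{BO} N. Brown and N. Ozawa, \textit{$\ca$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

\bibitem{DP} K. Davidson and D. Pitts, \textit{Compactness and complete distributivity for commutative subspace lattices}, J. London Math. Soc. (2) \textbf{42} (1990), 147--159.

\bibitem{IT} S. Imai and H. Takai, \textit{On a duality for $\ca$-crossed products by a locally compact group}, J. Math. Soc. Japan \textbf{30} (1978), 495--504.

\bibitem{KKL} E. Kakariadis, E. Katsoulis and X. Li, \textit{Stable isomorphisms of operator algebras}, arXiv:2302.10869.

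\bibitem{KR1} E. Katsoulis and C. Ramsey, \textit{Crossed products of operator algebras}, Mem. Amer. Math. Soc. \textbf{258} (2019), no.~1240.

\bibitem{KR2} E. Katsoulis and C. Ramsey, \textit{Crossed products of operator algebras: applications of Takai duality}, J. Funct. Anal. \textbf{275} (2018), 1173--1207; arXiv:1705.08729. Our numbering follows the arXiv version; the stable isomorphism is cited in \cite{KKL} as Theorem 2.12.

\bibitem{Laurie} C. Laurie, \textit{Complete distributivity and ordered group lattices}, Proc. Amer. Math. Soc. \textbf{95} (1985), 79--82.

\bibitem{Pet} J. Peters, \textit{Semi-crossed products of $\ca$-algebras}, J. Funct. Anal. \textbf{59} (1984), 498--534.

\bibitem{Takai} H. Takai, \textit{On a duality for crossed products of $\ca$-algebras}, J. Funct. Anal. \textbf{19} (1975), 25--39.

\bibitem{Will} D. Williams, \textit{Crossed products of $\ca$-algebras}, Mathematical Surveys and Monographs 134, Amer. Math. Soc., 2007.

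\end{thebibliography}

\end{document}
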